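\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Nest}{Nest}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\wt}{wt}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\MC}{\mathcal M_{\C}}
\newcommand{\Mmu}{\mathcal M_{\C}^{\hat\mu}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ax}{\mathrm{ax}}
\newcommand{\half}{\frac12}
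\newcommand{\up}{\Gamma^{\uparrow}}
\newcommand{\dn}{\Gamma^{\downarrow}}
\numberwithin{equation}{section}

\title[Degree zero DT invariants by localization]{Motivic degree zero Donaldson--Thomas invariants by localization in weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Behrend, Bryan and Szendr\H oi for the virtual motives of the Hilbert schemes of points on $\C^3$, and of its extension to all smooth threefolds. The proof rests on a localization formula for a function of weight one under a $\C^*$-action. Up to a power of the Lefschetz motive, the virtual motive of an attracting set in the degeneracy locus is the ordinary class of the fixed points to which it flows. We apply this to two actions with a common attracting set. One leads to nested Hilbert schemes of the plane, the other to plane partitions, and comparing them gives the product formula. The commuting variety, the Feit--Fine formula and wall-crossing are not used, and only the Lefschetz motive is inverted.
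\end{abstract}

\maketitle

\section*{Introduction}

Let $f\colon M\to\C$ be a regular function on a smooth variety of dimension $d$. Its degeneracy locus $Z=\{df=0\}$ carries the \emph{virtual motive}
\[
[Z]_\vir=-\LL^{-\frac d2}[\varphi_f],
\]
where $[\varphi_f]$ is the motivic vanishing cycle. The Hilbert scheme $\Hilb^n(\C^3)$ is such a locus, for the function $\Tr A[B,C]$ on the space of triples of matrices with a cyclic vector. The main theorem of Behrend, Bryan and Szendr\H oi \cite[Theorem~2.7]{BBS} is the formula
\[
\sum_{n=0}^\infty[\Hilb^n(\C^3)]_\vir\,t^n=\prod_{m=1}^\infty\prod_{k=0}^{m-1}\left(1-\LL^{k+2-\frac m2}\,t^m\right)^{-1}.
\]
In this paper we give a new proof of this formula (Theorem~\ref{thm:C3}), and of the resulting formula for an arbitrary smooth threefold (Theorem~\ref{thm:X}).

Suppose that $\C^*$ acts on $M$ and that $f(\lambda p)=\lambda f(p)$. Let $S\subset Z$ be a set of fixed points, at each of which $M$ has $e$ positive tangent weights, and let $S^+$ be the set of points flowing to $S$. We show (Theorem~\ref{thm:loc}) that
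\[
[Z\cap S^+]_\vir=\LL^{e-\frac d2}\,[S].
\]
The class on the right is an ordinary one, however singular $S$ may be. Negative weights are allowed, and not every point of $M$ needs to have a limit.

We apply this to the actions on $\C^3$ with weights
\[
(N+1,\,-N,\,0),\qquad N\geq0.
\]
For every $N$, the subschemes flowing to the origin are those supported on the $x$-axis. For $N=0$ the fixed locus is a union $\Nest^n$ of nested Hilbert schemes of $\C^2$. For $N=n$ the fixed subschemes at the origin are the plane partitions $\pi$ of $n$. Writing $\Nest^n_0$ for the punctual part of $\Nest^n$, we obtain
\[
[\Hilb^n(\C^3)]_\vir=\LL^{-\frac n2}[\Nest^n],\qquad
[\Nest^n_0]=\sum_{|\pi|=n}\LL^{w_-(\pi)},
\]
where $w_-(\pi)$ is the number of boxes $(i,j,k)\in\pi$ with $i<j$. The generating function of the last sum is a $q$-deformed MacMahon function. Letting the support move over $\C^2$ raises it to the power $\LL^2$, and this is the theorem.

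The proof in \cite{BBS} has three parts. The vanishing cycle is identified with $[f^{-1}(1)]-[f^{-1}(0)]$. This difference is expressed through the commuting variety, by dimensional reduction and a wall-crossing recursion. Finally the class of the commuting variety is taken from a motivic version of the theorem of Feit and Fine \cite{FF}. The three parts have since been revisited by Nicaise and Payne \cite{NP}, Morrison \cite{Mor}, and Bryan and Morrison \cite{BM} respectively. Here the first part is replaced by Theorem~\ref{thm:loc}, which has a shorter proof. The other two are replaced by a count of tangent weights, the elementary count of plane partitions, and one use of the power structure.

The route through the commuting variety also divides by $[\GL_n]$. As written, it therefore yields the formula after the classes $\LL^k-1$ are inverted; Davison and Ricolfi \cite{DR}, for instance, work modulo the annihilators of these classes. Our argument takes place in $K_0(\Var_\C)[\LL^{-\half}]$, the ring in which the theorem is stated.

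The possibility of a proof by torus localization is raised in \cite[Remark~2.11]{BBS}. For actions which \emph{preserve} $f$, localization formulas are due to Maulik (see \cite[\S5.3]{BJM}) for motives and to Nekrasov and Okounkov \cite{NO} in K-theory. The work closest to ours is that of Descombes \cite{Des}, who recovers the Hodge-theoretic realization of the formula for $\C^3$ as an example of a general theory for toric quivers. He uses hyperbolic localization of vanishing cycle sheaves \cite{Ric}, the index of a plane partition at a preferred slope, and a correction term, obtained by wall-crossing, for the points which have no limit. The idea that a sum over plane partitions computes the invariant of an attracting set is found there. What we add is the use of weight one. This makes the localization formula elementary and the index immediate, and the action with $N=0$ removes the need for a correction term.

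The count of plane partitions is proved in Appendix~\ref{app:mac}, and the localization formula in Appendix~\ref{app:loc}. From \cite{BBS} we take definitions, and some ideas which are credited where they occur, but we assume none of the results. The general tools we quote are the Denef--Loeser formula, equivariant resolution, the theorems of Sumihiro and Bia{\l}ynicki-Birula, and the power structure on the Grothendieck ring. For general threefolds we also use Bittner's duality.

\section{Motivic weights and localization}

We work over $\C$. The class of a scheme is that of its reduction, and constructible sets have classes by additivity.

\subsection{The motivic ring and its power structure}

Let $\LL=[\A^1]$ and $\MC=K_0(\Var_\C)[\LL^{-\half}]$. A bijective morphism of varieties gives an equality of classes. Let $\Mmu$ be the analogous group for varieties with a good action of $\hat\mu=\varprojlim\mu_m$ \cite{DL}. In this group, a product $W\times\A^1$ with a linear action on the second factor has class $\LL[W]$. Trivial actions give an inclusion $\MC\subset\Mmu$, split by forgetting the action.

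Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM1} define powers $A(t)^a$, where $a$ and the coefficients of $A(t)=1+A_1t+\cdots$ lie in $K_0(\Var_\C)[\LL^{-1}]$. These obey the usual laws of exponents. For quasi-projective varieties $A_i$ and $X$, the coefficient of $t^n$ in $(1+\sum_i[A_i]t^i)^{[X]}$ is the class of
\begin{equation}\label{eq:power}
\coprod_{\sum i\alpha_i=n}\Big(\Big(\prod_iX^{\alpha_i}\setminus\Delta\Big)\times\prod_iA_i^{\alpha_i}\Big)\Big/\prod_iS_{\alpha_i},
\end{equation}
where $\Delta$ is the big diagonal. Moreover
\begin{equation}\label{eq:line}
(1-t^m)^{-\LL^k}=(1-\LL^kt^m)^{-1},\qquad k\in\Z.
\end{equation}
In Section~\ref{sec:X} we use the extension to $\MC$ defined in \cite[\S1.5]{BBS}, in which \eqref{eq:line} also holds with $-\LL^{\half}$ in place of $\LL$. One sets $\Exp(\sum_{m\geq1}a_mt^m)=\prod_m(1-t^m)^{-a_m}$, so that $\Exp(F)^a=\Exp(aF)$.

\subsection{Virtual motives of subsets of a degeneracy locus}

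Let $f$ be a regular function on a smooth connected quasi-projective variety $M$ of dimension $d$, and let $Z=\{df=0\}$. The motivic nearby cycle of Denef and Loeser \cite{DL} is a class relative to $f^{-1}(0)$. For a constructible set $W\subset f^{-1}(0)$, we restrict it to $W$, push it forward to a point, and call the result $\psi_f(W)\in\Mmu$. It is given explicitly by \eqref{eq:DL} below, and it is zero if $f=0$.

The relative vanishing cycle is the nearby cycle minus the class of $f^{-1}(0)$, and it is supported on $Z$. The virtual motive of a subset of $Z\cap f^{-1}(0)$ is obtained by restricting it to that subset, pushing forward, and multiplying by $-\LL^{-d/2}$ \cite[\S\S1.8, 2.4]{BBS}. Thus, for every constructible $W\subset f^{-1}(0)$,
\begin{equation}\label{eq:vir}
[Z\cap W]_\vir=\LL^{-\frac d2}\big([W]-\psi_f(W)\big).
\end{equation}

\subsection{Functions of weight one}

Let $\C^*$ act on $M$. A function $u$ is \emph{homogeneous of weight} $\wt(u)=k$ if $u(\lambda p)=\lambda^ku(p)$. For a locally closed set $S$ of fixed points, put
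\[
S^+=\Big\{p\in M:\ \lim_{\lambda\to0}\lambda p\text{ exists and lies in }S\Big\}.
\]
At a fixed point $p$, let $T_p^+M$ be the sum of the positive weight spaces in $T_pM$. We call its dimension the \emph{index} of $p$.

We use the theorem of Bia{\l}ynicki-Birula \cite{BB} in the following form. Each component $F$ of the fixed locus is smooth, $F^+$ is locally closed, and Zariski locally on $F$ the limit map $F^+\to F$ is equivariantly isomorphic to the projection $F\times T_p^+M\to F$. (The theorem is usually stated for projective varieties. It applies to $M$ through a smooth equivariant compactification, because an invariant open set containing $S$ also contains $S^+$.)

If $f$ has weight one, then differentiating $f(\lambda p)=\lambda f(p)$ at $\lambda=1$ shows that $Z\subset f^{-1}(0)$.

\begin{theorem}\label{thm:loc}
Suppose that $f$ has weight one. Let $S\subset Z$ be a locally closed set of fixed points, all of index $e$ in $M$. Then
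\[
[Z\cap S^+]_\vir=\LL^{e-\frac d2}\,[S]\in\MC\subset\Mmu.
\]
\end{theorem}

The next statement is needed only for general threefolds. By a theorem of Bittner \cite{Bit1}, there is a ring involution $\DD$ of $K_0(\Var_\C)[\LL^{-1}]$ such that $\DD\LL=\LL^{-1}$ and $\DD[F]=\LL^{-\dim F}[F]$ for smooth connected projective $F$. We extend it to $\MC$ by $\DD\LL^{\half}=\LL^{-\half}$. As in \cite{BBS}, a $\C^*$-action is called \emph{circle compact} if its fixed locus is projective and every point has a limit as $\lambda\to0$.

\begin{proposition}\label{prop:dual}
Suppose that $f$ has weight one. Suppose given a second $\C^*$-action on $M$, commuting with the first, which is circle compact and for which $f$ has positive weight. Let $K$ be the set of points having a limit as $\lambda\to\infty$ under the second action. Then $[Z]_\vir$ and $[Z\cap K]_\vir$ lie in $\MC$, and
\[
[Z\cap K]_\vir=\DD\,[Z]_\vir.
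\]
\end{proposition}

Both results are proved in Appendix~\ref{app:loc}.

\section{Localization on the Hilbert scheme of $\C^3$}

\subsection{The super-potential}

We recall the presentation which defines the virtual motive \cite{Sz,BBS}. Let $V$ be a vector space of dimension $n\geq1$. Let $U_n\subset\End(V)^3\times V$ be the open set of $(A,B,C,v)$ such that $v$ generates $V$ under $A$, $B$ and $C$. The group $\GL(V)$ acts freely on $U_n$. The quotient $M_n$ is a GIT quotient, projective over the affine quotient of $\End(V)^3\times V$, and it is smooth and connected of dimension
\[
d=2n^2+n.
\]
The partial derivatives of $f_n=\Tr A[B,C]$ are the entries of the three commutators. The degeneracy locus of $f_n\colon M_n\to\C$ is therefore $\Hilb^n(\C^3)$. An ideal $I$ corresponds to $V=\C[x,y,z]/I$ and $v=1$, with $A,B,C$ given by multiplication by $x,y,z$. All virtual motives in this section are taken with respect to $(M_n,f_n)$.

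We write
\[
\Hilb^n(\C^3)_0\subset\Hilb^n(\C^3)_\ax\subset\Hilb^n(\C^3)
\]
for the closed sets of subschemes supported, as sets, at the origin and on the $x$-axis respectively.

\subsection{A family of $\C^*$-actions}

For an integer $N\geq0$, let $\sigma_N$ be the action
\[
\lambda\cdot(A,B,C,v)=(\lambda^{N+1}A,\ \lambda^{-N}B,\ C,\ v)
\]
on $M_n$. The function $f_n$ has weight one for each $\sigma_N$. On the Hilbert scheme, $\sigma_N$ is induced by the action $(\lambda^{N+1}x,\lambda^{-N}y,z)$ on $\C^3$. Its fixed points there are the ideals which are homogeneous for the grading
\[
\deg x=N+1,\qquad\deg y=-N,\qquad\deg z=0.
\]

\begin{lemma}\label{lem:index}
Let $I$ be such an ideal, and let $V_{<0}$ be the part of $V=\C[x,y,z]/I$ of negative degree. The index of $I$ in $M_n$ is $n^2+\dim V_{<0}$.
\end{lemma}

\begin{proof}
Compose the action of $\lambda$ on $U_n$ with the element of $\GL(V)$ which acts by $\lambda^{-k}$ in degree $k$. The resulting action lifts $\sigma_N$ and fixes the point $(x,y,z,1)$ of $U_n$. It therefore computes the weights of
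\[
T_IM_n=\big(\End(V)^{\oplus3}\oplus V\big)\big/\mathfrak{gl}(V).
\]
An endomorphism of degree $k$ has weights $N+1-k$, $-N-k$ and $-k$ in the three copies of $\End(V)$, and weight $-k$ in $\mathfrak{gl}(V)$. A vector of degree $k$ has weight $-k$. Thus the third copy cancels $\mathfrak{gl}(V)$. If $\epsilon_k$ is the dimension of the degree $k$ part of $\End(V)$, the index is
\[
\sum_{k\leq N}\epsilon_k+\sum_{k<-N}\epsilon_k+\dim V_{<0}.
\]
Since $\epsilon_k=\epsilon_{-k}$, the two sums add up to $n^2$.
\end{proof}

Let $S_N$ be the fixed locus of $\sigma_N$ in $\Hilb^n(\C^3)_0$.

\begin{lemma}\label{lem:attr}
Under $\sigma_0$, every point of $\Hilb^n(\C^3)$ has a limit as $\lambda\to0$. Under $\sigma_N$, for any $N\geq0$,
\[
\Hilb^n(\C^3)\cap S_N^+=\Hilb^n(\C^3)_\ax.
\]
\end{lemma}

\begin{proof}
The maps from $\Hilb^n(\C^3)$ and from $(\C^3)^n$ to $\Sym^n(\C^3)$ are proper and equivariant. Hence a subscheme has a limit if and only if each point of its support does, and the limit is then supported at the limits of these points. For $N=0$ every point of $\C^3$ has a limit. For any $N\geq0$, the point $(\lambda^{N+1}x,\lambda^{-N}y,z)$ tends to the origin exactly when $y=z=0$.
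\end{proof}

\subsection{Two applications of the localization formula}

Let $\Nest^n$ be the fixed locus of $\sigma_0$ in $\Hilb^n(\C^3)$, and let $\Nest^n_0=S_0$. A point of $\Nest^n$ is an ideal $\bigoplus_ix^iI_i$, where $I_0\subset I_1\subset\cdots$ are ideals of $\C[y,z]$ whose colengths add up to $n$. So $\Nest^n$ is a union of nested Hilbert schemes of the plane, as in \cite{GSY}.

A \emph{plane partition} is a finite set $\pi\subset\Z_{\geq0}^3$ such that the monomials $x^iy^jz^k$ with $(i,j,k)\notin\pi$ span an ideal. Put
\[
w_-(\pi)=\#\{(i,j,k)\in\pi:\ i<j\}.
\]

\begin{proposition}\label{prop:two}
We have
\begin{align}
[\Hilb^n(\C^3)]_\vir&=\LL^{-\frac n2}[\Nest^n]\in\MC,\label{eq:nest}\\
[\Nest^n_0]&=\sum_{|\pi|=n}\LL^{w_-(\pi)}\in\MC.\label{eq:pp}
\end{align}
\end{proposition}

\begin{proof}
First take $N=0$. By Lemma~\ref{lem:index}, every point of $\Nest^n$ has index $n^2$, and $n^2-d/2=-n/2$. Apply Theorem~\ref{thm:loc} and Lemma~\ref{lem:attr} to $S=\Nest^n$ and to $S=\Nest^n_0$. The first choice gives \eqref{eq:nest}, and the second gives
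\[
[\Hilb^n(\C^3)_\ax]_\vir=\LL^{-\frac n2}[\Nest^n_0].
\]

Now take $N=n$, so that
\[
\deg x^iy^jz^k=n(i-j)+i.
\]
For $0\leq i<n$, this degree determines $i$ and $j$, and it is negative exactly when $i<j$. An ideal $I\in S_n$ contains $x^n$ and $z^n$. Modulo $x^n$, a nonzero homogeneous element of $I$ therefore has the form $x^iy^jz^kP(z)$ with $P(0)\neq0$. Since $P(z)$ is invertible modulo $z^n$, the monomial $x^iy^jz^k$ lies in $I$. So $S_n$ is the finite set of monomial ideals of colength $n$. By Lemma~\ref{lem:index}, the ideal corresponding to $\pi$ has index $n^2+w_-(\pi)$. Applying Theorem~\ref{thm:loc} to each of these points, and using Lemma~\ref{lem:attr} again, we get
\[
[\Hilb^n(\C^3)_\ax]_\vir=\LL^{-\frac n2}\sum_{|\pi|=n}\LL^{w_-(\pi)}.
\]
Comparing the two expressions proves \eqref{eq:pp}.
\end{proof}

\subsection{The partition function of $\C^3$}

\begin{theorem}[Behrend--Bryan--Szendr\H oi]\label{thm:C3}
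The series $Z_{\C^3}(t)=\sum_{n\geq0}[\Hilb^n(\C^3)]_\vir\,t^n$ lies in $\MC[[t]]$, and
\[
Z_{\C^3}(t)=\prod_{m=1}^\infty\prod_{k=0}^{m-1}\left(1-\LL^{k+2-\frac m2}\,t^m\right)^{-1}.
\]
\end{theorem}

\begin{proof}
A subscheme fixed by $\sigma_0$ is supported on the plane $\{x=0\}=\C^2$, and each of its connected components is fixed. Translations along this plane commute with $\sigma_0$. Hence translating punctual subschemes to distinct points and taking their union defines a bijective morphism to $\Nest^n$ from the variety \eqref{eq:power}, with $X=\C^2$ and $A_i=\Nest^i_0$ (compare \cite[\S2]{GLM2}). Thus
\[
\sum_{n\geq0}[\Nest^n]\,t^n=\Big(\sum_{n\geq0}[\Nest^n_0]\,t^n\Big)^{\LL^2}.
\]
By \eqref{eq:pp}, Proposition~\ref{prop:mac} and \eqref{eq:line}, the right hand side is
\[
\Big(\prod_{m=1}^\infty\prod_{k=0}^{m-1}(1-t^m)^{-\LL^k}\Big)^{\LL^2}
=\prod_{m=1}^\infty\prod_{k=0}^{m-1}\left(1-\LL^{k+2}t^m\right)^{-1}.
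\]
Replace $t$ by $\LL^{-\half}t$ in this last product and use \eqref{eq:nest}.
\end{proof}

\begin{remark}
For $n=3$, the chains of colengths $(3)$, $(2,1)$ and $(1,1,1)$ contribute $1+\LL+\LL^2$, $1+\LL$ and $1$ to $[\Nest^3_0]$. The six plane partitions of $3$ have $w_-=0,0,0,1,1,2$, in agreement with \eqref{eq:pp}.
\end{remark}

\section{The case of a general threefold}\label{sec:X}

\subsection{The punctual Hilbert scheme}

Put
\[
Z_{\C^3,0}(t)=\sum_{n\geq0}[\Hilb^n(\C^3)_0]_\vir\,t^n.
\]
In \cite{BBS} this series is extracted from $Z_{\C^3}(t)$ by means of the motivic Thom--Sebastiani theorem. We use duality instead. The analogous relation between nilpotent and unrestricted cohomological invariants appears in \cite{Des}.

\begin{proposition}\label{prop:punct}
In $\MC[[t]]$ we have
\[
Z_{\C^3,0}(t)=\prod_{m=1}^\infty\prod_{k=0}^{m-1}\left(1-\LL^{k-1-\frac m2}\,t^m\right)^{-1}.
\]
\end{proposition}

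\begin{proof}
The action $(\lambda A,\lambda B,\lambda C,v)$ on $M_n$ commutes with $\sigma_0$, and $f_n$ has weight $3$ for it. A $\GL(V)$-invariant polynomial on $\End(V)^3\times V$ does not involve $v$, as one sees from the scalar matrices. So the action contracts the affine quotient to a point. Since $M_n$ is projective over that quotient, the action is circle compact. As in Lemma~\ref{lem:attr}, a subscheme has a limit as $\lambda\to\infty$ exactly when it is supported at the origin. Proposition~\ref{prop:dual} now gives
\[
[\Hilb^n(\C^3)_0]_\vir=\DD\,[\Hilb^n(\C^3)]_\vir.
\]
Apply $\DD$ to Theorem~\ref{thm:C3} and replace $k$ by $m-1-k$.
\end{proof}

\subsection{The partition function}

Let $X$ be a smooth quasi-projective threefold, and put $[X]_\vir=\LL^{-3/2}[X]$. The classes $[\Hilb^n(X)]_\vir$ are defined in \cite[Definition~3.1]{BBS} by inserting the punctual virtual motives in place of the $A_i$ in \eqref{eq:power}. For $Z_X(t)=\sum_n[\Hilb^n(X)]_\vir\,t^n$, the definition reads
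\begin{equation}\label{eq:defX}
Z_X(-t)=Z_{\C^3,0}(-t)^{[X]}.
\end{equation}
The sign reflects the role of $-\LL^{\half}$ in the power structure; this is the convention used in the proof of \cite[Theorem~3.3]{BBS}.

\begin{theorem}[Behrend--Bryan--Szendr\H oi]\label{thm:X}
For every smooth quasi-projective threefold $X$,
\[
Z_X(-t)=\Exp\left(\frac{-t\,[X]_\vir}{(1+\LL^{\half}t)(1+\LL^{-\half}t)}\right).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:punct}, $Z_{\C^3,0}(-t)$ is $\Exp$ of the series
\[
\sum_{m=1}^\infty\sum_{k=0}^{m-1}\LL^{k-1}\big(-\LL^{-\half}\big)^mt^m
=\frac{-\LL^{-\frac32}\,t}{(1+\LL^{\half}t)(1+\LL^{-\half}t)}.
\]
Now use \eqref{eq:defX}.
\end{proof}

\appendix

\section{A $q$-deformation of MacMahon's formula}\label{app:mac}

The following formula is well known; see \cite{OR,IKV}. We include the transfer matrix proof of Okounkov and Reshetikhin. The commutation relation is checked by the usual local rule for the Robinson--Schensted--Knuth correspondence.

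\begin{proposition}\label{prop:mac}
Summing over all plane partitions,
\[
\sum_\pi q^{w_-(\pi)}t^{|\pi|}=\prod_{m=1}^\infty\prod_{k=0}^{m-1}(1-q^kt^m)^{-1}.
\]
\end{proposition}

\begin{proof}
For ordinary partitions, write $\nu\succ\lambda$ if $\nu_1\geq\lambda_1\geq\nu_2\geq\lambda_2\geq\cdots$. Define operators on formal sums of partitions by
\[
\up(a)\lambda=\sum_{\nu\succ\lambda}a^{|\nu|-|\lambda|}\,\nu,\qquad
\dn(b)\lambda=\sum_{\rho\prec\lambda}b^{|\lambda|-|\rho|}\,\rho.
\]
We claim that
\begin{equation}\label{eq:comm}
\dn(b)\up(a)=(1-ab)^{-1}\,\up(a)\dn(b).
\end{equation}
Fix $\lambda$ and $\mu$, and put $\alpha_i=\max(\lambda_i,\mu_i)$ and $\beta_i=\min(\lambda_i,\mu_i)$. The condition $\nu\succ\lambda,\mu$ says that $\nu_1\geq\alpha_1$ and $\alpha_{i+1}\leq\nu_{i+1}\leq\beta_i$ for $i\geq1$. The condition $\rho\prec\lambda,\mu$ says that $\alpha_{i+1}\leq\rho_i\leq\beta_i$ for $i\geq1$. Hence
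\[
\nu_1=\alpha_1+c,\qquad\nu_{i+1}=\alpha_{i+1}+\beta_i-\rho_i
\]
is a bijection between such $\nu$ and pairs $(\rho,c)$ with $c\geq0$. It satisfies $|\nu|+|\rho|=|\lambda|+|\mu|+c$. So the two sides of \eqref{eq:comm}, applied to $\lambda$, have the same coefficient of $\mu$.

Given $\pi$, let $\lambda^{(l)}$ be the partition formed by the heights of the columns of $\pi$ over the points $(i,j)$ with $j-i=l$. This identifies plane partitions with sequences
\[
\cdots\prec\lambda^{(-1)}\prec\lambda^{(0)}\succ\lambda^{(1)}\succ\cdots
\]
in which almost all terms are empty, and $w_-(\pi)=\sum_{l>0}|\lambda^{(l)}|$. For $i\geq0$, a box gained between $\lambda^{(-i-1)}$ and $\lambda^{(-i)}$ contributes $i+1$ to $\sum_{l\leq0}|\lambda^{(l)}|$. For $j\geq0$, a box lost between $\lambda^{(j)}$ and $\lambda^{(j+1)}$ contributes $j$ to $\sum_{l>0}|\lambda^{(l)}|$. The sum over those $\pi$ with $\lambda^{(\pm R)}=\emptyset$ is therefore the coefficient of $\emptyset$ in
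\[
\dn\big((qt)^{R-1}\big)\cdots\dn(qt)\,\dn(1)\;\up(t)\,\up(t^2)\cdots\up(t^R)\,\emptyset.
\]
Use \eqref{eq:comm} to move each $\dn$ to the right, where it fixes $\emptyset$. The coefficient becomes $\prod_{0\leq i,j<R}(1-q^jt^{i+j+1})^{-1}$. Let $R\to\infty$.
\end{proof}

\section{The nearby cycle of a function of weight one}\label{app:loc}

In this appendix we prove Theorem~\ref{thm:loc} and Proposition~\ref{prop:dual}. Three ideas come from \cite[Appendix~B]{BBS}: applying the Bia{\l}ynicki-Birula theorem on an equivariant resolution, removing the monodromy by means of the action, and finding a component of positive normal weight through each fixed point. We use that component to cancel terms along one affine line at a time, so that no global hypothesis on the action is required.

Let $f\neq0$ have weight one. Choose an equivariant projective morphism $h\colon Y\to M$, an isomorphism away from $f^{-1}(0)$, such that $Y$ is smooth and the divisor $\sum N_iE_i$ of $g=f\circ h$ has simple normal crossings \cite[Chapter~3]{Kol}. Each $E_i$ is invariant. Put $E=\bigcup E_i$ and $E_I=\bigcap_{i\in I}E_i$, and let $E_I^\circ$ be the set of points of $E_I$ lying on no other component. The formula of Denef and Loeser \cite[\S\S3.3, 3.5]{DL} is
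\begin{equation}\label{eq:DL}
\psi_f(W)=\sum_{I\neq\emptyset}(1-\LL)^{|I|-1}\,\big[\widetilde E_I^\circ|_{h^{-1}(W)}\big].
\end{equation}
Here $\widetilde E_I^\circ\to E_I^\circ$ is a $\mu_m$-cover, with $m=\gcd(N_i)_{i\in I}$. On an open set where
\begin{equation}\label{eq:chart}
g=u\prod_{i\in I}u_i^{N_i},
\end{equation}
with $u$ a unit and $u_i$ an equation of $E_i$, the cover is given by $s^mu=1$, and $\mu_m$ acts on $s$ by multiplication.

By Sumihiro's theorem \cite{Sum}, each point $p\in E_I^\circ$ has an invariant affine neighbourhood meeting only the $E_i$ with $i\in I$. On it the ideal of $E_i$ has homogeneous generators, one of which generates the ideal on a smaller invariant neighbourhood of $p$. So \eqref{eq:chart} holds on an invariant affine neighbourhood of $p$, with the $u_i$, and hence $u$, homogeneous. We call such a neighbourhood a \emph{chart at $p$}. In a chart,
\begin{equation}\label{eq:wt}
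\wt(u)+\sum_{i\in I}N_i\wt(u_i)=1.
\end{equation}

\begin{lemma}\label{lem:mono}
If $I\neq\emptyset$ and $W\subset E_I^\circ$ is invariant and locally closed, then $[\widetilde E_I^\circ|_W]=[W]$ in $\Mmu$.
\end{lemma}

\begin{proof}
By Noetherian induction we may replace $W$ by any nonempty invariant open subset. So we may assume that $W=\Spec R$ is irreducible and lies in a chart. The weights occurring in the graded domain $R$ generate a group $a\Z$ with $a\geq0$. If $a=0$, then $\wt(u)=0$, so $m=1$ by \eqref{eq:wt} and there is nothing to prove.

If $a>0$, then after inverting a homogeneous element we may assume that $R$ contains a unit $w$ of weight $a$. Then $R=R_0[w^{\pm1}]$, so $W=W_0\times\C^*$ with $W_0=\Spec R_0$, and $u=u_0w^k$ for a unit $u_0\in R_0$. By \eqref{eq:wt}, $ka+ml=1$ for some integer $l$. Hence $s^mw^k$ and $s^aw^{-l}$ are coordinates on the torus with coordinates $s,w$. The equation $s^mw^ku_0=1$ of the cover fixes the first of them. So the cover is $W_0\times\C^*$, with $\mu_m$ acting linearly on the second factor, and its class is $(\LL-1)[W_0]=[W]$.
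\end{proof}

Let $r(p)$ be the number of components $E_i$ through $p\in Y$. For a constructible set $W\subset Y$, write
\[
\int_W\theta(r)=\sum_k\theta(k)\,[W\cap\{r=k\}].
\]
By Lemma~\ref{lem:mono}, for invariant $W\subset f^{-1}(0)$ formula \eqref{eq:DL} becomes
\begin{equation}\label{eq:psi}
\psi_f(W)=\int_{h^{-1}(W)}(1-\LL)^{r-1}\in\MC.
\end{equation}

\begin{lemma}\label{lem:cancel}
Let $S\subset Y$ be a locally closed set of fixed points. Then $\int_{S^+}(1-\LL)^r=0$. If $S^+\subset E$, then also $\int_{S^+}(1-\LL)^{r-1}=0$.
\end{lemma}

\begin{proof}
Both integrals are additive in $S$, so we may assume that $S$ lies in a small Zariski neighbourhood of a fixed point $p$. Then $S^+$ lies in a chart at $p$. Since $u(p)\neq0$ and $p$ is fixed, $\wt(u)=0$. By \eqref{eq:wt}, one of the $u_i$, say $u_1$, has positive weight.

The $du_i$ are independent at $p$. So the $u_i$ of positive weight are part of a list $w_1,\dots,w_e$ of homogeneous functions whose differentials restrict to a basis of the dual of $T_p^+Y$. The same then holds at nearby fixed points. On a Bia{\l}ynicki-Birula fibre over such a point, $(w_1,\dots,w_e)$ is an equivariant map between affine spaces with positive weights, with invertible linear part. It is block triangular when the coordinates are ordered by weight, and hence invertible. Thus the limit map and the $w_j$ identify $S^+$ with $S\times\A^e$.

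On $S^+$, the $u_i$ of negative weight vanish, and those of weight zero are pulled back from $S$. We can therefore write $S^+=S'\times\A^1$, where $u_1$ is the coordinate on $\A^1$ and the other $u_i$ are functions on $S'$. Let $r'$ be the function on $S'$ counting how many of the latter vanish. Then $r=r'$ where $u_1\neq0$, and $r=r'+1$ where $u_1=0$. If $S^+\subset E$, then $r'\geq1$, and
\[
\int_{S^+}(1-\LL)^{r-1}=\int_{S'}\Big((\LL-1)(1-\LL)^{r'-1}+(1-\LL)^{r'}\Big)=0.
\]
The same computation with all exponents raised by one needs no hypothesis on $r'$, and gives the first assertion.
\end{proof}

Note that this proof uses only that the weight of $f$ is positive.

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
The orbit map of a point $p\in S^+$ extends to $\gamma\colon\A^1\to M$, with $\gamma(0)\in Z$ and $f(\gamma(\lambda))=\lambda f(p)$. Differentiating at $\lambda=0$ gives $f(p)=0$. So $S^+\subset f^{-1}(0)$. Since $[S^+]=\LL^e[S]$, by \eqref{eq:vir} it remains to show that $\psi_f(S^+)=0$. We may assume that $f\neq0$.

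Let $\widetilde S$ be the set of fixed points in $h^{-1}(S)$. As $h$ is proper, $h^{-1}(S^+)=\widetilde S^+$, and this set lies in $E$. Now \eqref{eq:psi} and Lemma~\ref{lem:cancel} give $\psi_f(S^+)=0$.
\end{proof}

The remaining argument is a version of Bittner's proof of the self-duality of the motivic nearby fibre \cite{Bit2}.

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
Let $Q$ be a smooth quasi-projective variety of pure dimension with a circle compact action, and let $K_Q$ be the set of points with a limit as $\lambda\to\infty$. If the fixed components $F$ have indices $e_F$, then the Bia{\l}ynicki-Birula theorem for the action and its inverse gives
\[
[Q]=\sum_F\LL^{e_F}[F],\qquad[K_Q]=\sum_F\LL^{\dim Q-\dim F-e_F}[F].
\]
The $F$ are smooth and projective, so
\begin{equation}\label{eq:core}
[K_Q]=\LL^{\dim Q}\,\DD[Q].
\end{equation}
With $Q=M$, this settles the case $f=0$.

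Otherwise, choose $h$ equivariant for both actions. The set $K$ lies in $f^{-1}(0)$, because $f$ has positive weight for the second action, and it is invariant under the first action. So \eqref{eq:psi} applies to $\psi_f(K)$ and to $\psi=\psi_f(f^{-1}(0))$. For $r\geq1$, the binomial theorem gives the identity
\[
(1-\LL)^{r-1}=\sum_{k=1}^r(-1)^{k-1}\binom rk[\PP^{k-1}]
\]
of polynomials in $\LL$. Hence \eqref{eq:psi} can be written as
\[
\psi_f(W)=\sum_{I\neq\emptyset}(-1)^{|I|-1}[\PP^{|I|-1}]\,[E_I\cap h^{-1}(W)].
\]
Since $h$ is proper, the second action on $E_I$ is circle compact, and $K_{E_I}=E_I\cap h^{-1}(K)$. Applying \eqref{eq:core} to $M$, and to the $E_I$, which have dimension $d-|I|$, we find
\[
[K]=\LL^d\,\DD[M],\qquad\psi_f(K)=\LL^{d-1}\,\DD\psi.
\]
Lemma~\ref{lem:cancel}, applied to the whole fixed locus of the second action, gives $\int_Y(1-\LL)^r=0$. This says that $[M]-[f^{-1}(0)]=(\LL-1)\psi$. Therefore
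\[
[K]-\psi_f(K)=\LL^d\,\DD\big([M]-\LL\psi\big)=\LL^d\,\DD\big([f^{-1}(0)]-\psi\big).
\]
Multiplying by $\LL^{-d/2}$ and using \eqref{eq:vir} completes the proof.
\end{proof}

\end{document}
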